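\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\fl}{(-\Delta)^\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title{\textbf{The Keller--Osserman condition for the fractional Laplacian and its application to large solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Keller--Osserman condition for $\fl u+f(u)=0$ with zero exterior values and nondecreasing $f$. In a bounded Lipschitz domain, the nonnegative solutions are locally uniformly bounded if and only if $\int^\infty f^{-1/(1+2\sigma)}<\infty$. For a boundary of codimension $k$, the exponent is $k/(k+2\sigma)$. As an application, under a mild monotonicity assumption we give a necessary and sufficient condition for the existence of very large solutions in smooth domains.
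\end{abstract}

\section{Introduction}

Throughout, $f:[0,\infty)\to[0,\infty)$ is nondecreasing and locally H\"older continuous, with $f(0)=0$ and $f>0$ on $(0,\infty)$. The theory of boundary blow up rests on the theorem of Keller \cite{K} and Osserman \cite{O}:
\begin{center}
\emph{The nonnegative solutions of $-\Delta u+f(u)=0$ in a ball are locally uniformly bounded\\ if and only if $\int_1^\infty\big(\int_0^tf\big)^{-1/2}dt<\infty$.}
\end{center}
In this paper we find the corresponding condition for the fractional Laplacian.

Let $n\ge1$ and $\sigma\in(0,1)$. Write
\[
\fl u(x)=c_{n,\sigma}\,{\rm P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2\sigma}}\,dy,\qquad \|u\|=\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2\sigma}}\,dy,
\]
where $c_{n,\sigma}>0$ is the usual constant, and let $L_\sigma=\{u:\|u\|<\infty\}$. Du--Jin--Xiong--Yang \cite{DJXY} showed that when nonnegative functions converge locally, the mass that escapes to infinity leaves a constant in the limit of their fractional Laplacians. They also showed that purely local bounds fail for $\fl u=K(x)u^p$ with $K<0$. We therefore fix the exterior values and consider
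\begin{equation}\label{P}
\fl u+f(u)=0\ \text{ in }\Om,\qquad u\ge0\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^n\setminus\Om .
\end{equation}
Solutions are classical: $u\in L_\sigma$, and near each point of $\Om$ it is $C^{2\sigma+\alpha}$ for some $\alpha>0$. No behavior at $\pO$ is prescribed.

Let $\Om\subset\R^n$ be open with nonempty compact boundary, and let $d(x)={\rm dist}(x,\pO)$. For a real number $k\in(0,n]$, we call $\Om$ \emph{regular of codimension $k$} if there are $\kappa\in(0,1)$ and a Borel measure $S$ on $\pO$ such that, for all $\xi\in\pO$ and $0<r\le1$,
\[
\kappa r^{n-k}\le S(B_r(\xi))\le\kappa^{-1}r^{n-k},\qquad \Om\cap B_r(\xi)\text{ contains a ball of radius }\kappa r .
\]
Examples are bounded Lipschitz domains ($k=1$), the von Koch snowflake, and $\R^n\setminus\{0\}$ ($k=n$).

\begin{theorem}\label{main}
Let $\Om$ be regular of codimension $k$, and let $\theta=\frac{k}{k+2\sigma}$.

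{\rm(i)} Suppose that
\begin{equation}\label{KO}
\int_1^\infty f(t)^{-\theta}\,dt<\infty .
\end{equation}
Then the solutions of \eqref{P} are locally uniformly bounded in $\Om$. More precisely, there is $c=c(n,\sigma,\Om)>0$ such that, wherever $u(x)>0$,
\begin{equation}\label{est}
\Phi(u(x))\ge c\,d(x)^{2\sigma},\qquad\text{where}\quad\Phi(t)=\frac t{f(t)}+f(t)^{\theta-1}\int_t^\infty f(v)^{-\theta}\,dv .
\end{equation}

{\rm(ii)} If \eqref{KO} fails, there are solutions $u_j$ of \eqref{P} such that $\min_Ku_j\to\infty$ for every compact $K\subset\Om$.
\end{theorem}

Theorem \ref{main} needs no convexity, doubling or regular variation of $f$. Unlike the classical condition, \eqref{KO} depends on the dimension of the boundary.

In a bounded $C^{1,1}$ domain there are $\sigma$-harmonic functions that vanish outside $\Om$ and blow up like $d^{\sigma-1}$. Following Abatangelo \cite{A2}, we call a solution of \eqref{P} \emph{very large} if $d(x)^{1-\sigma}u(x)\to\infty$ as $x\to\pO$. These are the analogues of the classical large solutions.

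After the work of Felmer--Quaas \cite{FQ}, Chen--Felmer--Quaas \cite{CFQ} constructed a solution comparable to $d^{-2\sigma/(p-1)}$ for $f(t)=t^p$ with $1+2\sigma<p<\frac{1+\sigma}{1-\sigma}$, and proved uniqueness in that class. The threshold $1+2\sigma$ for powers was studied further by Ben Chrouda--Ben Fredj \cite{BB} and Chen--Hajaiej--Wang \cite{CHW}. The threshold $1+\frac{2\sigma}n$ for point singularities appears in Chen--V\'eron \cite{CV}. The problem of finding a fractional Keller--Osserman condition for general $f$ was taken up in \cite{A2}, and for other nonlocal operators by Chowdhury--Vondra\v cek--Wagner \cite{CVW}. Those papers concern sufficient conditions, for $f$ with two-sided power-type bounds. To our knowledge, no necessary and sufficient condition was known, even in a ball.

\begin{theorem}\label{large}
Let $\Om$ be a bounded $C^{1,1}$ domain, so that $\theta=\frac1{1+2\sigma}$.

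{\rm(i)} Problem \eqref{P} has a very large solution if
\begin{equation}\label{two}
\int_1^\infty f(t)^{-\frac1{1+2\sigma}}\,dt<\infty\qquad\text{and}\qquad\int_1^\infty f(t)\,t^{-\frac2{1-\sigma}}\,dt<\infty .
\end{equation}

{\rm(ii)} Suppose that $t^{-q}f(t)$ is monotone for large $t$, for some $q\in\big(1+2\sigma,\frac{1+\sigma}{1-\sigma}\big)$. Then \eqref{two} is also necessary.

{\rm(iii)} If $t^{-q}f(t)$ is nonincreasing for large $t$, with $q$ as in {\rm(ii)}, then every very large solution satisfies $c\,d^{2\sigma}\le\Phi(u)\le Cd^{2\sigma}$ near $\pO$. If in addition $f$ is convex, there is at most one very large solution.
\end{theorem}

The assumption in (ii) holds whenever $tf'(t)/f(t)$ has a limit in $[0,\infty]$. We do not claim necessity without it. The second condition in \eqref{two} is from \cite{A2}.

The condition proposed in \cite{A2} in place of the first one amounts to $\int^\infty(t/f(t))^{1/(2\sigma)}dt<\infty$. It expresses the integrability of the profile predicted by scaling. It agrees with ours for powers, but it is not sufficient in borderline cases. For $f(t)=t^{1+2\sigma}(\log t)^a$ at infinity it gives $a>2\sigma$. By Theorem \ref{large}, a very large solution exists exactly when $a>1+2\sigma$, and it is then comparable to $d^{-1}|\log d|^{(1-a)/(2\sigma)}$ near $\pO$.

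The reason for \eqref{KO} is that the loss of mass found in \cite{DJXY} can also occur on the boundary.

\begin{theorem}\label{conv}
Let $\Om$ be regular of codimension $k$. Let $\{u_j\}$ be a bounded sequence in $L_\sigma$ of nonnegative functions vanishing outside $\Om$. Suppose that each compact subset of $\Om$ has a neighborhood in which $\fl u_j+f(u_j)=0$ for all large $j$. Then, along a subsequence, $u_j\to u$ locally uniformly in $\Om$ and $u_j\,dx\to u\,dx+\nu$ vaguely. Here $u\in L_\sigma$ vanishes outside $\Om$, $\nu\ge0$ is a finite measure on $\pO$, and
\begin{equation}\label{limit}
\fl u+f(u)=c_{n,\sigma}\Big(b+\int_{\pO}\frac{d\nu(\xi)}{|x-\xi|^{n+2\sigma}}\Big)\quad\text{in }\Om,
\end{equation}
with $b=\lim_{R\to\infty}\lim_{j\to\infty}\int_{B_R^c}u_j(y)|y|^{-n-2\sigma}dy$. Moreover, if $\nu\ne0$ and
\begin{equation}\label{frost}
\sup_{\xi\in\pO,\ 0<t\le1}t^{k-n}\nu(B_t(\xi))<\infty,
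\end{equation}
then \eqref{KO} holds.
\end{theorem}

The constant $b$ is that of \cite[Theorem 1.1]{DJXY}, and \eqref{limit} is an adaptation of that theorem. The last assertion is the one we need. When \eqref{KO} fails, mass that is evenly spread along $\pO$ cannot be lost. We will construct approximate solutions of arbitrarily large mass that are spread in this way.

In Section \ref{s2} we prove Theorem \ref{conv}. Sections \ref{s3} and \ref{s4} contain the two parts of Theorem \ref{main}, and Section \ref{s5} contains the proof of Theorem \ref{large}.

\section{Convergence with loss of mass on the boundary}\label{s2}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $\sigma$ and $\Om$. We set $f=0$ on $(-\infty,0)$ and use three standard facts.

\emph{Comparison.} Let $D$ be bounded and open. Let $u,v\in L_\sigma$ be classical in $D$, with $u-v$ continuous on $\overline D$ and $u\le v$ outside $D$. If $\fl u+f(u)\le\fl v+f(v)$ at the points of $D$ where $u>v$, then $u\le v$. This follows by evaluating $\fl(u-v)$ at a positive maximum.

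\emph{Interior estimates} \cite{RS,S}. Let $\fl u=g$ in $B_1$. For $\beta<2\sigma$, the $C^\beta(B_{1/2})$ norm of $u$ is controlled by $\|u\|+\|u\|_{L^\infty(B_1)}+\|g\|_{L^\infty(B_1)}$. For $\beta>0$ with $\beta,2\sigma+\beta\notin\mathbb N$, its $C^{2\sigma+\beta}(B_{1/2})$ norm is controlled by the same quantity plus $\|g\|_{C^\beta(B_1)}$.

\emph{Dirichlet problem.} Let $D$ be a bounded $C^{1,1}$ open set. For bounded $g$, the solution of $\fl z=g$ in $D$, $z=0$ outside $D$, satisfies $\|z\|_{C^\sigma(\R^n)}\le C_D\|g\|_{L^\infty}$ \cite[Proposition 1.1]{RS}. By truncation, Schauder's fixed point theorem and comparison, the problem $\fl z=g(x,z)$ in $D$, $z=0$ outside $D$, therefore has a unique classical solution $z\in C(\R^n)$ whenever $g$ is locally H\"older on $\overline D\times\R$ and nonincreasing in $z$.

For $\rho>0$, set
\[
T_\rho u(x)=\int_{\R^n}\frac{u(y)}{(\rho+|x-y|)^{n+2\sigma}}\,dy .
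\]
For $f=0$ the next lemma is a known form of the Harnack inequality. The touching arguments are of the kind used by Caffarelli--Silvestre \cite{CS}.

\begin{lemma}\label{tail}
Let $0\le u\in L_\sigma$ be continuous in $B_\rho(x)$. There is $C=C(n,\sigma)$ with the following properties.

{\rm(a)} If $u$ is classical and $\fl u\le0$ in $B_\rho(x)\cap\{u>0\}$, then $u(x)\le C\rho^{2\sigma}T_\rho u(x)$.

{\rm(b)} If $\fl u+f(u)=0$ in $B_\rho(x)$, then
\[
C^{-1}T_\rho u(x)\le f(u(x))+\rho^{-2\sigma}u(x)\le CT_\rho u(x).
\]
\end{lemma}

\begin{proof}
By scaling, which replaces $f$ by $\rho^{2\sigma}f$, we may take $x=0$ and $\rho=1$. Let $T=T_1u(0)$.

(a) For $r\in(\frac12,1)$, the Poisson extension of $u|_{B_r^c}$ to $B_r$ is nonnegative, so it lies above $u$ by comparison. The Poisson formula \cite{L} gives
\[
u(0)\le C\int_{|y|>r}\frac{u(y)}{(|y|^2-r^2)^\sigma|y|^n}\,dy .
\]
Integrating in $r$ gives $u(0)\le CT$.

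(b) Fix $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le\chi(0)=1$. By (a), $u\le C_1T$ in $\overline B_{1/2}$. Hence $u1_{B_{1/2}}+C_1T\chi$ attains its global maximum at some $y\in\overline B_{1/4}$, and $u(y)\ge u(0)$. At this point $\fl(u1_{B_{1/2}})(y)\ge-CT$. Also $\fl(u1_{B_{1/2}^c})(y)\ge-CT$. Thus $f(u(0))\le f(u(y))\le CT$, which with (a) is the upper bound.

Next, let $a\ge0$ be the largest number with $a\chi\le u$ in $B_{1/2}$. There is $y\in\overline B_{1/4}$ with $u(y)=a\chi(y)\le a\le u(0)$. The nonnegative function $u-a\chi$ vanishes at $y$, so
\[
f(u(0))\ge f(u(y))=c_{n,\sigma}\int_{\R^n}\frac{(u-a\chi)(z)}{|y-z|^{n+2\sigma}}\,dz-a\fl\chi(y)\ge cT-Cu(0).\qedhere
\]
\end{proof}

The last assertion of Theorem \ref{conv} can be seen from a simple example. Surface measure on $\{x_n=0\}$ produces the source $c\,x_n^{-1-2\sigma}$ in \eqref{limit}. Absorbing it requires $u$ to be of size $f^{-1}(c\,x_n^{-1-2\sigma})$. This function is integrable near $x_n=0$ exactly when \eqref{KO} holds with $k=1$.

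\begin{proof}[Proof of Theorem \ref{conv}]
{\it Step 1. The limit equation.} By Lemma \ref{tail}, $\{u_j\}$ is locally bounded in $\Om$. By the interior estimates, a subsequence converges to a function $u$ in some $C^{2\sigma+\alpha}$ near each point of $\Om$. Put $u=0$ outside $\Om$. Along a further subsequence, the measures $(1+|y|)^{-n-2\sigma}u_j\,dy$ converge weakly on the compact space $\R^n\cup\{\infty\}$. The limit has the form
\[
(1+|y|)^{-n-2\sigma}(u\,dy+\nu)+b\,\delta_\infty,
\]
with $\nu$ carried by $\pO$ and $b$ as stated. In particular $u\in L_\sigma$.

Fix $x\in\Om$, and split the integral defining $\fl u_j(x)$ at a small sphere around $x$. The inner part converges by the local convergence. In the outer part, the function $(1+|y|)^{n+2\sigma}|x-y|^{-n-2\sigma}$ is bounded and continuous, and equals $1$ at $\infty$. This gives \eqref{limit}. In the same way, passing to the limit in Lemma \ref{tail}(b) gives
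\begin{equation}\label{low}
f(u(x))+\rho^{-2\sigma}u(x)\ge c\int_{\pO}\frac{d\nu(\xi)}{(\rho+|x-\xi|)^{n+2\sigma}}\qquad\text{for }x\in\Om,\ 0<\rho<d(x).
\end{equation}

{\it Step 2. If $\nu\neq0$ satisfies \eqref{frost}, then \eqref{KO} holds.} Constants in this step may depend on $\nu$. For $t\le1$, let $\{\xi_i\}$ be a maximal $t$-separated subset of $\pO$. It has at most $Ct^{k-n}$ points, and the balls $B_t(\xi_i)$ cover $\pO$. If $c_1$ is small, the balls with $\nu(B_t(\xi_i))<c_1t^{n-k}$ carry at most half of $\nu$. By \eqref{frost}, there are then at least $ct^{k-n}$ other balls.

For each of these, choose a ball of radius $\kappa t/2$ in $\Om\cap B_{t/2}(\xi_i)$, and take the concentric ball of half that radius. The resulting balls are disjoint. Their union $E_t$ satisfies
\[
|E_t|\ge ct^k,\qquad E_t\subset\Om\cap\{\kappa t/4\le d<t/2\}.
\]
By \eqref{low} with $\rho=\kappa t/8$,
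\begin{equation}\label{Et}
f(u)+t^{-2\sigma}u\ge ct^{-k-2\sigma}\quad\text{on }E_t .
\end{equation}

Let $t_l=(\kappa/2)^l$, so that the sets $E_{t_l}$ are disjoint. Let $v_l$ be a value of $u$ on $E_{t_l}$ that does not exceed the mean of $u$ over that set. Since $u\in L^1_{loc}(\R^n)$, we have $\sum_lt_l^kv_l<\infty$. In particular $t_l^kv_l\to0$, so \eqref{Et} gives $f(v_l)\ge ct_l^{-k-2\sigma}$ for $l\ge l_0$. Hence $v_l\to\infty$ and $f(v_l)^{-\theta}\le Ct_l^k$. Therefore
\[
\int_{v_{l_0}}^\infty f^{-\theta}\le\sum_{l\ge l_0}(v_{l+1}-v_l)_+\,f(v_l)^{-\theta}\le C\sum_{l\ge l_0}t_{l+1}^kv_{l+1}<\infty.\qedhere
\]
\end{proof}

\section{A priori estimates under the Keller--Osserman condition}\label{s3}

Covering $\pO$ by balls of radius $\rho$ shows that
\begin{equation}\label{mink}
|B_R(x)\cap\{d<\rho\}|\le C\rho^kR^{n-k}\qquad\text{for all }x\in\R^n,\ 0<\rho\le R .
\end{equation}
This is the only property of $\Om$ used in this section.

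\begin{proof}[Proof of Theorem \ref{main}(i)]
For $t>0$ we can write
\begin{equation}\label{Phi}
\Phi(t)=f(t)^{\theta-1}\int_0^\infty\max\{f(t),f(v)\}^{-\theta}\,dv .
\end{equation}
By \eqref{KO}, $f$ is unbounded, so $\Phi$ is nonincreasing and tends to $0$ at infinity. It therefore suffices to prove \eqref{est}.

Fix $x_0\in\Om$ with $u(x_0)>0$, and set
\[
r=d(x_0),\qquad\tau=f(u(x_0)),\qquad\omega(x)=(r+|x-x_0|)^{-n-2\sigma},\qquad X=\int_{\R^n}u\,\omega .
\]
Then $0<X<\infty$, and $\tau\le CX$ by Lemma \ref{tail}(b). For $j\ge0$, let
\[
r_j=2^{-j}r,\qquad\tau_j=2^{j(k+2\sigma)}\tau,\qquad G_j=\int_0^\infty\frac{dv}{\max\{\tau_j,f(v)\}} .
\]
Split $\Om$ into $\Om_0=\Om\cap\{d\ge r\}$ and $\Om_j=\Om\cap\{r_j\le d<2r_j\}$, $j\ge1$.

If $x\in\Om_j$ and $v<u(x)$, Lemma \ref{tail}(b) gives $\max\{\tau_j,f(v)\}\le\tau_j+CT_{r_j}u(x)$. Dividing by the left side and integrating over $v\in(0,u(x))$, we get
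\begin{equation}\label{pt}
u\le G_j\,(\tau_j+CT_{r_j}u)\quad\text{in }\Om_j .
\end{equation}
We integrate this against $\omega$, using the two bounds
\begin{equation}\label{kern}
\int_{\Om_j}\omega\le C2^{-jk}r^{-2\sigma},\qquad\int_{\R^n}\frac{\omega(x)\,dx}{(r_j+|x-y|)^{n+2\sigma}}\le Cr_j^{-2\sigma}\omega(y).
\end{equation}
The first is clear for $j=0$. For $j\ge1$ it follows from \eqref{mink} on the balls $B_{2^lr}(x_0)$, $l\ge0$. For the second, put $R=r+|y-x_0|$. Where $r+|x-x_0|\ge R/2$ we have $\omega(x)\le C\omega(y)$. Elsewhere $|x-y|\ge R/2$, so the kernel is at most $C\omega(y)$, while $\int\omega\le Cr^{-2\sigma}\le Cr_j^{-2\sigma}$.

Since $u=0$ outside $\Om$, \eqref{pt} and \eqref{kern} give
\begin{equation}\label{X}
X\le Cr^{-2\sigma}(\tau+X)\sum_{j\ge0}2^{2\sigma j}G_j\le Cr^{-2\sigma}X\sum_{j\ge0}2^{2\sigma j}G_j .
\end{equation}
Note that $2^{2\sigma j}=(\tau_j/\tau)^{1-\theta}$. For $F\ge\tau$, summing separately over $\tau_j\le F$ and $\tau_j>F$ yields
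\[
\sum_{j\ge0}\frac{2^{2\sigma j}}{\max\{\tau_j,F\}}\le C\tau^{\theta-1}F^{-\theta}.
\]
Take $F=\max\{\tau,f(v)\}$ and integrate in $v$. By \eqref{Phi}, $\sum_j2^{2\sigma j}G_j\le C\Phi(u(x_0))$. Dividing \eqref{X} by $X$ proves \eqref{est}.
\end{proof}

\section{Blow up phenomena when the Keller--Osserman condition fails}\label{s4}

The construction is simplest in a ball. Solve the equation with a radial source supported in $\{d<r\}$, and adjust its size so that the solution has mass $\lambda$. As $r\to0$, the measure $\nu$ in Theorem \ref{conv} is a multiple of surface measure. It must vanish if \eqref{KO} fails, so the limit solves \eqref{P} and has mass $\lambda$.

In a general domain the mass could concentrate on a small part of $\pO$, and Theorem \ref{conv} does not exclude this. We prevent it by adjusting the source separately near each boundary point. The model is the equilibrium measure of potential theory and Frostman's maximum principle \cite{L}.

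\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\lambda>0$, and let $0<r<1/8$. The constants $c$ and $C$ below do not depend on $\lambda$ or $r$.

\medskip
{\it Step 1. Choice of the source.} Let $\xi_1,\dots,\xi_N$ be a maximal $r$-separated subset of $\pO$. Choose $\eta_i\in C_c^\infty(\Om\cap B_r(\xi_i))$ with $0\le\eta_i\le1$ and $\eta_i=1$ on some ball. Let $D\Subset\Om$ be a smooth bounded open set that contains the supports of the $\eta_i$ and the set $\{x\in\Om:d(x)\ge r,\ |x|\le1/r\}$. For $a\in[0,\infty)^N$, let $u_a\in C(\R^n)$ solve
\[
\fl u_a+f(u_a)=\sum_ia_i\eta_i\ \text{ in }D,\qquad u_a=0\ \text{ outside }D .
\]
By comparison, $u_a\ge0$ and $\|u_a-u_{a'}\|_{L^\infty}\le C_D\sum_i|a_i-a_i'|$. Hence the functions
\[
M_i(a)=\|u_a\|+\max_{r\le t\le1}t^{k-n}\int_{B_t(\xi_i)}u_a
\]
are continuous.

Let $0\le\chi\le1$ be smooth, nonzero and supported in a ball where $\eta_i=1$. Outside its support, $\fl\chi\le0$. So for $L>0$, comparison gives $u_a\ge L\chi$ as soon as $a_i\ge L\|\fl\chi\|_{L^\infty}+f(L)$. Thus there is $A>0$ such that $a_i=A$ implies $M_i(a)>\lambda$, for every $i$.

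By Brouwer's theorem, the map
\[
a\longmapsto\big(\min\{A,\,(a_i+\lambda-M_i(a))_+\}\big)_{i=1}^N
\]
has a fixed point $a\in[0,A]^N$. At this point, $M_i(a)<\lambda$ would force $a_i=A$, which is impossible. Also, $M_i(a)>\lambda$ forces $a_i=0$. Therefore
\begin{equation}\label{equil}
M_i(a)\ge\lambda\ \text{ for all }i,\qquad M_i(a)=\lambda\ \text{ for }i\in I:=\{i:a_i>0\}.
\end{equation}
In particular $u_a\not\equiv0$, so $I\ne\emptyset$. In Steps 2--4 we write $u=u_a$.

\medskip
{\it Step 2. We have $c\lambda\le\|u\|\le\lambda$.} The upper bound follows from \eqref{equil} and $I\neq\emptyset$. For the lower bound we may assume $\|u\|<\lambda/2$. Then for each $i$ there is $t_i\in[r,1]$ with $\int_{B_{t_i}(\xi_i)}u\ge\frac\lambda2t_i^{n-k}$. These balls cover $\pO$. Select a disjoint subfamily whose triples cover $\pO$. Summing over this subfamily,
\[
S(\pO)\le C\sum t_i^{n-k}\le\frac C\lambda\int_{\{d<1\}}u\le\frac C\lambda\|u\| .
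\]

{\it Step 3. For all $\xi\in\pO$ and $r\le t\le1$,}
\begin{equation}\label{morrey}
\int_{B_t(\xi)}u\le C\lambda t^{n-k}.
\end{equation}
Let $R=\min\{1,\min_{i\in I}|\xi-\xi_i|\}$. First suppose $t\ge R$. If $t\ge1/2$, use $\|u\|\le\lambda$. If $t<1/2$, then $B_t(\xi)\subset B_{2t}(\xi_i)$ for some $i\in I$, and we use \eqref{equil}. The case $R/8\le t<R$ follows from the case $t=R$.

Finally, let $r\le t<R/8$. The source vanishes in $B_{R/2}(\xi)$, so $\fl u\le0$ in $B_{R/2}(\xi)\cap\{u>0\}$. By \eqref{morrey} for radii in $[R,1]$ and by $\|u\|\le\lambda$, we have $T_Ru(\xi)\le C\lambda R^{-k-2\sigma}$. Lemma \ref{tail}(a), applied in balls of radius $R/4$, gives $u\le C\lambda R^{-k}\le C\lambda t^{-k}$ in $B_t(\xi)$. This proves \eqref{morrey}.

\medskip
{\it Step 4. We have $u\le C\lambda$ in $\{d\ge1/2\}$.} Let $Q$ be the maximum of $u$ on this set, attained at $x$, and assume $Q>0$. If $d(x)\le1$, apply Lemma \ref{tail}(a) in $B_{1/4}(x)$. If $d(x)>1$, then
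\[
0\ge\fl u(x)\ge c_{n,\sigma}\int_{\{d<1/2\}}\frac{Q-u(y)}{|x-y|^{n+2\sigma}}\,dy .
\]
On the bounded set $\{d<1/2\}$ the kernel varies by at most a factor $C$. Hence $Q\le C\int_{\{d<1/2\}}u\le C\lambda$.

\medskip
{\it Step 5. Passing to the limit.} Let $r\to0$, and apply Theorem \ref{conv} to the functions just constructed. Call the limit $u^\lambda$. Step 4 gives $b=0$, and Step 3 gives \eqref{frost}. Since \eqref{KO} fails, $\nu=0$. Thus $u^\lambda$ solves \eqref{P}. No mass is lost in the limit, so $\|u^\lambda\|\ge c\lambda$ by Step 2.

On a compact set $K\subset\Om$, Lemma \ref{tail}(b) now gives $f(u^\lambda)+u^\lambda\ge c_K\lambda$. Therefore $\min_Ku^\lambda\to\infty$ as $\lambda\to\infty$.
\end{proof}

\section{Very large solutions in smooth domains}\label{s5}

Let $\Om$ be a bounded $C^{1,1}$ domain. We use two known functions, both vanishing outside $\Om$ and smooth in $\Om$. They satisfy, in $\Om$,
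\[
\fl h=0,\quad C_0^{-1}d^{\sigma-1}\le h\le C_0d^{\sigma-1},\qquad\quad\fl\zeta=1,\quad cd^\sigma\le\zeta\le Cd^\sigma,
\]
with $C_0\geq1$. The function $h$ is the integral of the Martin kernel over $\pO$; see \cite{A1,ChS}. In the unit ball, and in particular for $n=1$, one can take $h=(1-|x|^2)^{\sigma-1}$. For $\zeta$, the upper bound is in \cite{RS}, and the lower bound follows by comparison in interior balls. The rescaled interior estimates give $|\nabla^l\zeta|\le Cd^{\sigma-l}$ for $l=1,2$.

By a change of variables, the second condition in \eqref{two} is equivalent to
\begin{equation}\label{B}
\int_0^1f(At^{\sigma-1})\,t^\sigma\,dt<\infty
\end{equation}
for one, and hence every, $A>0$.

\begin{proof}[Proof of Theorem \ref{large}]
{\it Step 1. A family of solutions $u_A$.} Let $D_1\Subset D_2\Subset\cdots$ be smooth open sets that exhaust $\Om$. For $A>0$, let $v_j=Ah-z$, where $\fl z=f(Ah-z)$ in $D_j$ and $z=0$ outside $D_j$. Then $v_j$ solves the equation in $D_j$. By comparison, $0\le v_{j+1}\le v_j\le Ah$, and $v_j$ is nondecreasing in $A$. Since $h\in L^1$, no mass is lost as $j\to\infty$. By Theorem \ref{conv}, $u_A=\lim_jv_j$ solves \eqref{P}.

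Suppose that $w\in L_\sigma$ vanishes outside $\Om$, is a nonnegative classical supersolution in $\Om$, and satisfies $d^{1-\sigma}w\to\infty$ at $\pO$. For large $j$ we have $w\ge Ah$ outside $D_j$, so $w\ge v_j$. Thus
\begin{equation}\label{dom}
w\ge u_A\qquad\text{for every }A>0 .
\end{equation}

{\it Step 2. There is $c_0\in(0,1)$ such that, for $A>0$ and $0<r\le1$,}
\begin{equation}\label{impl}
\int_0^rf(C_0At^{\sigma-1})\,t^\sigma dt\le c_0A\quad\Longrightarrow\quad u_A\ge c_0Ad^{\sigma-1}\ \text{ in }\Om\cap\{d\le c_0r\}.
\end{equation}
Let $r_l=2^{-l}r$. Let $0\le\eta_l\le1$ be Lipschitz, equal to $1$ on $\{d\le r_l\}$ and to $0$ on $\{d\ge2r_l\}$. Fix $j$, and let $z_l\ge0$ solve $\fl z_l=\eta_l$ in $D_j$, with $z_l=0$ outside $D_j$. At a positive maximum $x$ of $z_l$,
\[
\eta_l(x)\ge c_{n,\sigma}\,z_l(x)\int_{\R^n\setminus\Om}\frac{dy}{|x-y|^{n+2\sigma}}\ge c\,z_l(x)\,d(x)^{-2\sigma}.
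\]
Hence $d(x)<2r_l$ and $z_l\le Cr_l^{2\sigma}$. So $z_l\le Cr_l^{1+\sigma}h$ outside $D_j\cap\{d>2r_l\}$, and by comparison this holds everywhere.

Put $m_l=f(C_0Ar_{l+1}^{\sigma-1})$, and choose $L$ so that $d>r_{L+1}$ on $D_j$. Define
\[
w=Ah-\sum_{l=0}^Lm_lz_l-C_0Ar^{\sigma-1}.
\]
We have $w\le0$ where $d\ge r$, and $w\le v_j$ outside $D_j$. In $D_j\cap\{d<r\}$,
\[
\fl w=-\sum_lm_l\eta_l\le-f(Ah)\le-f(w).
\]
Thus $w\le v_j$ by comparison. Since $f$ is nondecreasing, $\sum_lm_lr_l^{1+\sigma}\le C\int_0^rf(C_0At^{\sigma-1})t^\sigma dt$. If this integral is at most $c_0A$ and $c_0$ is small, we get $v_j\ge\frac12Ah-C_0Ar^{\sigma-1}$. Letting $j\to\infty$, and decreasing $c_0$ if necessary, proves \eqref{impl}.

\medskip
{\it Step 3. Proof of {\rm(i)}.} By Theorem \ref{main}(i), the functions $u_A$ are locally bounded in $\Om$, uniformly in $A$. By Lemma \ref{tail}(b) they are bounded in $L_\sigma$. They increase with $A$, so no mass is lost, and $u_\infty=\lim_{A\to\infty}u_A$ solves \eqref{P}. By \eqref{B}, for each $A$ the hypothesis in \eqref{impl} holds for small $r$. Hence $\liminf_{x\to\pO}d^{1-\sigma}u_\infty\ge c_0A$ for every $A$, and $u_\infty$ is very large.

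\medskip
In the remaining steps $u$ is a very large solution, and constants may also depend on $f$.

\medskip
{\it Step 4. The case where $t^{-q}f(t)$ is nonincreasing for large $t$.} Since $q<\frac{1+\sigma}{1-\sigma}$, the second condition in \eqref{two} holds. We prove the first one, together with the blow up rate.

Let $x\in\Om$ be close to $\pO$. Put $r=d(x)/c_0$, and choose $A$ with $c_0Ad(x)^{\sigma-1}=2u(x)$. By \eqref{dom}, the conclusion in \eqref{impl} fails at $x$, so its hypothesis fails too. Using $f(Kt)\le K^qf(t)$ for $K\ge1$ and large $t$, we obtain
\[
c\,u(x)\,r^{1-\sigma}\le\int_0^rf(C_0At^{\sigma-1})t^\sigma dt\le Cf(u(x))\int_0^r\Big(\frac tr\Big)^{q(\sigma-1)}t^\sigma dt\le Cf(u(x))\,r^{1+\sigma}.
\]
That is, for some $r_0>0$,
\begin{equation}\label{abs}
u\le Cd^{2\sigma}f(u)\qquad\text{in }\Om\cap\{d\le r_0\}.
\end{equation}

For $r\le r_0$, set
\[
U(r)=\inf\{u(x):x\in\Om,\ d(x)\le r\},\qquad M(r)=\int_0^rU(t)\,dt .
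\]
The function $U$ is nonincreasing and $U(0+)=\infty$. If $x\in\Om$ and $0<t\le r=d(x)\le r_0$, the set $\Om\cap B_{3r}(x)\cap\{d<t\}$ has measure at least $ctr^{n-1}$. The layer cake formula gives $\int_{B_{3r}(x)}u\ge cr^{n-1}M(r)$. In particular $M$ is finite. By Lemma \ref{tail}(b) and \eqref{abs}, $f(u(x))\ge cM(r)r^{-1-2\sigma}$. The right side is nonincreasing in $r$, because $M(r)/r$ is. Therefore
\begin{equation}\label{fU}
f(U(r))\ge cM(r)\,r^{-1-2\sigma},\qquad0<r\le r_0 .
\end{equation}

For $v\ge U(r_0/2)$, define
\[
s(v)=\sup\{t:U(t)>v\}\in(0,r_0/2],\qquad Y(v)=\int_v^\infty s(v')\,dv'=\int_0^{r_0}(U-v)_+\,dt .
\]
Then $0<Y(v)\le M(s(v))$. Letting $r\downarrow s(v)$ in \eqref{fU} gives
\begin{equation}\label{s}
s(v)\ge c\,Y(v)^\theta f(v)^{-\theta}.
\end{equation}
Since $Y'=-s$ almost everywhere, integration yields $Y(v)^{1-\theta}\ge c\int_v^\infty f^{-\theta}$. This proves the first condition in \eqref{two}.

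Now take $v=u(x)$ with $x$ close to $\pO$, so that $s(v)\le d(x)$. Since $2\sigma\theta=1-\theta$, \eqref{s} gives
\[
d(x)^{2\sigma}\ge c\,Y(v)^{1-\theta}f(v)^{\theta-1}\ge c\,f(v)^{\theta-1}\int_v^\infty f^{-\theta}.
\]
Together with \eqref{abs} and \eqref{est}, this shows that $cd^{2\sigma}\le\Phi(u)\le Cd^{2\sigma}$ near $\pO$.

\medskip
{\it Step 5. Uniqueness, when in addition $f$ is convex.} We use a convexity argument of Marcus--V\'eron \cite{MV}. By Steps 3 and 4, $u_\infty$ is a very large solution, and $u\ge u_\infty$ by \eqref{dom}. Convexity gives $f(Kt)\ge Kf(t)$ for $K\ge1$. Hence $\Phi(Kt)\le K^{\theta-1}\Phi(t)$, by \eqref{Phi}. Since $\Phi(u)$ and $\Phi(u_\infty)$ are comparable near $\pO$, the ratio $u/u_\infty$ is bounded there. Also $u_\infty>0$ in $\Om$, by Lemma \ref{tail}(b). So $u\le Ku_\infty$ in $\Om$ for some $K\ge1$.

Let $w=u_\infty-\frac1{2K}(u-u_\infty)$. Then $w\ge u_\infty/2$, and $u_\infty$ is a convex combination of $w$ and $u$. By the convexity of $f$, $\fl w+f(w)\ge0$ in $\Om$. Now \eqref{dom} gives $w\ge u_\infty$, that is, $u\le u_\infty$. This completes the proof of (iii).

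\medskip
{\it Step 6. The case where $t^{-q}f(t)$ is nondecreasing for large $t$.} Since $q>1+2\sigma$, the first condition in \eqref{two} holds, and $\Phi(t)\le Ct/f(t)$ for large $t$. It remains to prove \eqref{B}.

By \eqref{est}, $f(u)\le Cd^{-2\sigma}u$ near $\pO$. Lemma \ref{tail}(b) then gives $u\ge cd^{2\sigma}T_du$ there. Let $r_j=2^{-j}$ and $L_j=\Om\cap\{r_j\le d<2r_j\}$ for $j\ge j_0$, with $j_0$ large. For $y\in\Om$ with $d(y)<2r_j$, we have $|L_j\cap B_{4r_j}(y)|\ge cr_j^n$. Integrating the lower bound for $u$ over $L_j$ therefore gives
\begin{equation}\label{carl}
\int_{\{d<2r_j\}}u\le C\int_{L_j}u .
\end{equation}
Set
\[
\mu_j=r_j^{-\sigma}\int_{L_j}u,\qquad e_j=r_j^\sigma\int_{L_j}f(u),\qquad\Sigma_j=\sum_{i=j_0}^je_i .
\]

Let $\phi=\zeta\eta$, where $0\le\eta\le1$ is smooth, $\eta=0$ on $\{d\le r_j/2\}$, $\eta=1$ on $\{d\ge r_j\}$, and $|\nabla^l\eta|\le Cr_j^{-l}$ for $l=1,2$. At points of $\Om$ with $d\ge2r_j$, the nonnegative function $\zeta-\phi$ vanishes, so $\fl\phi\ge1$. At points with $d<2r_j$, the bounds $|\nabla^2\phi|\le Cr_j^{\sigma-2}$ and $0\le\phi\le Cd^\sigma$ give $|\fl\phi|\le Cr_j^{-\sigma}$. Testing the equation with $\phi$ and using \eqref{carl},
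\[
\Sigma_j\le C\int f(u)\phi=-C\int u\,\fl\phi\le C\mu_j .
\]

Since $u$ is very large, $u\ge r_j^{\sigma-1}$ on $L_j$. Hence $f(u)\ge f(r_j^{\sigma-1})(r_j^{1-\sigma}u)^q$ on $L_j$. By H\"older's inequality and $|L_j|\le Cr_j$,
\[
e_j\ge c\,r_j^{1+\sigma}f(r_j^{\sigma-1})\,\mu_j^q\ge c\,r_j^{1+\sigma}f(r_j^{\sigma-1})\,\Sigma_j^q .
\]
Consequently
\[
\sum_{j>j_0}r_j^{1+\sigma}f(r_j^{\sigma-1})\le C\sum_{j>j_0}\frac{\Sigma_j-\Sigma_{j-1}}{\Sigma_j^q}\le C\int_{\Sigma_{j_0}}^\infty s^{-q}\,ds<\infty .
\]
This gives \eqref{B} with $A=1$. Together with Step 4, it proves (ii).
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{A1} N. Abatangelo, Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian, \emph{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem{A2} N. Abatangelo, Very large solutions for the fractional Laplacian: towards a fractional Keller--Osserman condition, \emph{Adv. Nonlinear Anal.} 6 (2017).

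\bibitem{BB} M. Ben Chrouda and M. Ben Fredj, Blow up boundary solutions of some semilinear fractional equations in the unit ball, \emph{Nonlinear Anal.} 140 (2016).

\bibitem{CS} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{CFQ} H. Chen, P. Felmer and A. Quaas, Large solutions to elliptic equations involving fractional Laplacian, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

\bibitem{CHW} H. Chen, H. Hajaiej and Y. Wang, Boundary blow-up solutions to fractional elliptic equations in a measure framework, \emph{Discrete Contin. Dyn. Syst.} 36 (2016).

\bibitem{CV} H. Chen and L. V\'eron, Weakly and strongly singular solutions of semilinear fractional elliptic equations, \emph{Asymptot. Anal.} 88 (2014).

\bibitem{ChS} Z.-Q. Chen and R. Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes, \emph{J. Funct. Anal.} 159 (1998).

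\bibitem{CVW} I. Chowdhury, Z. Vondra\v cek and V. Wagner, Large solutions to semilinear equations for subordinate Laplacians in $C^{1,1}$ bounded open sets, preprint (2025).

\bibitem{DJXY} X. Du, T. Jin, J. Xiong and H. Yang, Blow up limits of the fractional Laplacian and their applications to the fractional Nirenberg problem, arXiv preprint (2021).

\bibitem{FQ} P. Felmer and A. Quaas, Boundary blow up solutions for fractional elliptic equations, \emph{Asymptot. Anal.} 78 (2012).

\bibitem{K} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957).

\bibitem{L} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MV} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, \emph{Arch. Rational Mech. Anal.} 144 (1998).

\bibitem{O} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957).

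\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{S} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007).

\end{thebibliography}

\end{document}
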